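# Rational Graphs of Bounded Degree Are Linearly Bounded: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational graphs and linearly bounded graphs are two families of infinite automata for the context-sensitive languages. Carayol and Meyer proved that, at bounded degree, the first family is strictly contained in the second. We give a short proof of this theorem. For the inclusion, we name each vertex by a remainder modulo a small integer, which removes the need for Weber's decomposition of finite-valued transducers. For strictness, a single labeled ray suffices. Beyond elementary facts on automata and computability, we use only the closure of context-sensitive languages under complement.

## 1 Introduction

Each level of the Chomsky hierarchy can be described by a family of possibly infinite graphs, whose paths spell the words of a language. For context-sensitive languages, two such families arise in quite different ways. The *rational graphs* of Morvan [8] have words as vertices and finite transducers as edge relations. Their languages were determined by Morvan and Stirling [9]. The *linearly bounded graphs* of Carayol and Meyer [1] record the observable steps of a Turing machine which gains one tape cell for each letter it reads.

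The main theorem of [1] states that every rational graph of bounded out-degree is linearly bounded, and that the converse fails even at bounded degree. The inclusion is the delicate part. A transducer may double the length of a vertex at each step, whereas a configuration may grow by only one cell. Vertices must therefore receive exponentially shorter names, from which edges can still be recognized in linear space.

In [1], the edge relations are split into rational functions by Weber's decomposition theorem [14]. A vertex is then named by a starting word and a sequence of functions, and names are compared by means of the Morvan–Stirling theorem. Weber's theorem is a substantial result, including in the later treatment by Sakarovitch and de Souza [12]. Strictness is deduced from the inclusion, an argument on edge reversal, and the nondeterministic space hierarchy theorem. We know of no other proof.

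Our proof leaves the transducers as they are. After $n$ steps, only exponentially many words can have been produced, each of at most exponential length. When these words are read as integers, any one of them is distinguished from the others by its remainder modulo some integer of $O(n)$ bits. A remainder can be computed one letter at a time, so the word never has to be stored. For strictness, we observe that the path labels of a rational graph form a decidable set, while those of a linearly bounded ray need not. Neither Weber's theorem nor the hierarchy theorem is needed, and a direct simulation replaces the appeal to [9].

Several ingredients are borrowed. Hashing a small set modulo a small integer is the technique of Fredman, Komlós and Szemerédi [4] and of Karp–Rabin fingerprints [6]; see [11] for a use in space-bounded computation. The integral in Lemma 1 is due to Gelfond and Schnirelman, and also appears in Nair [10]. Running a chain of transducers in linear space is the idea behind one direction of [9] (see also [2]). From [1] we keep the simulation of Proposition 1, which we prove again, and the selection of least representatives by complementation. Our ray adapts the encoding of the halting problem used there to obtain an undecidable first-order theory.

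## 2 Preliminary Definitions

A *graph* over a finite alphabet $\Sigma$ is a set $G\subseteq V\times\Sigma\times V$ of edges, written $x\xrightarrow{a}y$, with $V$ countable. Its vertex set $V_G$ consists of the endpoints of its edges. An *isomorphism* is a bijection between vertex sets which preserves labeled edges in both directions. A graph has *bounded out-degree* if some constant bounds the number of edges leaving a vertex. It has *bounded degree* if the same also holds for entering edges.

### 2.1 Linearly bounded Turing machines

A language is *context-sensitive* if a nondeterministic Turing machine accepts it in linear space [7]. Constant factors in space, and any fixed number of tapes, can be absorbed into the tape alphabet.

**Theorem 1 ([5, 13]).** *The complement of a context-sensitive language is context-sensitive.*

Consequently, a nondeterministic linear-space machine can *test* whether a word of linear length belongs to a fixed context-sensitive language. It guesses the answer, runs an acceptor for the language or for its complement accordingly, and continues only if that run accepts. Successive tests reuse the same space.

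### 2.2 Rational graphs

A finite automaton over an alphabet $\Gamma$ has transitions labeled in $\Gamma\cup\{\varepsilon\}$. A *transducer* has transitions labeled by pairs $z/z'$ with $z,z'\in\Gamma\cup\{\varepsilon\}$. The relation on $\Gamma^*$ that it accepts is called *rational*, and is denoted by the same letter. We assume that every state carries an *idle loop*, labeled $\varepsilon$ or $\varepsilon/\varepsilon$.

Rational relations are closed under union. Equality of words is rational, and so is inequality: after a common prefix, a transducer reads either two different letters followed by arbitrary suffixes, or a nonempty suffix on one side only.

**Definition 1 ([8]).** A graph with vertices in $\Gamma^*$ is *rational* if each relation $T_a=\{(x,y)\mid x\xrightarrow{a}y\}$, for $a\in\Sigma$, is rational.

If an automaton $\mathcal A$ accepts $L$ and $T$ is a transducer, the image $T(L)$ is accepted by their usual *product*. Its states, initial states and final states are the corresponding pairs. A transition labeled $z'$ consists of a transition of $\mathcal A$ labeled $z$ and a transition of $T$ labeled $z/z'$. Indeed, a run of the product projects to runs of $\mathcal A$ and $T$ on a common word, and any two such runs can be aligned by inserting idle loops.

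## 3 Linearly Bounded Graphs

### 3.1 Transition graphs

We recall the model of [1]. A *labeled linearly bounded machine* works on a finite tape between two fixed end-markers $[$ and $]$. A configuration is the tape content with the state written before the scanned symbol. There are two kinds of states.

- In an *external* state, the machine can only read a letter $a\in\Sigma$. This inserts one cell just before the scanned symbol and places the head on it.
- In an *internal* state, it can only make silent moves, labeled $\varepsilon$. These rewrite the scanned cell and move the head, step back from an end-marker, or delete the scanned cell. Each internal state must have a rewriting move for each tape symbol.

Initial and final states play no role here.

**Definition 2 ([1]).** The *transition graph* of the machine has an edge $c\xrightarrow{a}c'$ whenever $c$ and $c'$ are configurations with external states and some computation labeled in $a\varepsilon^*$ leads from $c$ to $c'$. A graph is *linearly bounded* if it is isomorphic to such a transition graph.

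### 3.2 Incremental transductions

The following criterion is one implication of an equivalence in [1].

**Proposition 1.** *Let $H$ be a graph with vertices in $\Delta^*$, for a finite alphabet $\Delta$. Suppose that $|v|\le |u|+1$ for every edge $u\xrightarrow{a}v$, and that $\{u\#v\mid u\xrightarrow{a}v\}$ is context-sensitive for every $a$. Then $H$ is linearly bounded.*

*Proof.* We use a machine with a single external state $q$. After reading $a$, it checks that the inserted cell is the leftmost one and that the other cells hold a word $u\in\Delta^*$. In other words, it checks that it came from $[qu]$. Using several tracks on its $|u|+1$ cells, it guesses $v\in\Delta^*$ with $|v|\le|u|+1$ and runs the acceptor for $a$ on $u\#v$. Upon acceptance it writes $v$, deletes the remaining cells and enters $[qv]$. Failed checks and otherwise unspecified rewriting moves lead to an internal sink state. The edges of the transition graph are thus exactly the $[qu]\xrightarrow{a}[qv]$ with $u\xrightarrow{a}v$ in $H$. ∎

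## 4 Comparison with rational graphs

### 4.1 Inclusion

Fix a rational graph $G$, given by transducers $(T_a)_{a\in\Sigma}$, with out-degree at most $k$. We may take $\Gamma=\{1,\dots,g-1\}$ with $g\ge2$. For $x\in\Gamma^*$, let $\bar x<g^{|x|}$ be the integer written $x$ in base $g$, with $\bar\varepsilon=0$. Since the digit $0$ is not used, distinct words have distinct values.

Let $R$ be the rational relation which either appends a letter or follows an edge, and iterate it from the empty word:

$$
R=\{(x,xz)\mid x\in\Gamma^*,\ z\in\Gamma\}\cup\bigcup_{a\in\Sigma}T_a,
\qquad V_0=\{\varepsilon\},\qquad V_{n+1}=R(V_n).
$$

The set $V_n$ contains all words of length $n$, and each word has at most $d=|\Gamma|+k$ images under $R$. Hence

$$
V_G\subseteq\bigcup_{n\ge 0}V_n,\qquad T_a(V_n)\subseteq V_{n+1},\qquad |V_n|\le d^n. \tag{1}
$$

This is our only use of the bound on the degree.

Fix a transducer for $R$, with $s$ states. Start from the one-state automaton for $\{\varepsilon\}$ and take the product with $R$ a total of $n$ times. This gives an automaton $\mathcal A_n$ for $V_n$, whose states are $n$-tuples of states of $R$. It has a transition $(q_1,\dots,q_n)\xrightarrow{z}(q'_1,\dots,q'_n)$ exactly when there are $z_0,\dots,z_n\in\Gamma\cup\{\varepsilon\}$ with

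$$
z_0=\varepsilon,\qquad z_n=z,\qquad q_i\xrightarrow{z_{i-1}/z_i}q'_i\ \text{ in } R\quad(1\le i\le n). \tag{2}
$$

As $\mathcal A_n$ has $s^n$ states and accepts a finite language, the pumping lemma shows that all words of $V_n$ have length less than $s^n$.

Put $\beta=3gds$ and $\Delta=\{0,\dots,\beta-1\}^2$. A *code* is a word $u\in\Delta^*$. If $|u|=n$, we read its two tracks in base $\beta$ as integers $p-1$ and $r$. Codes of length $n$ thus correspond to pairs $(p,r)$ with $1\le p\le\beta^n$ and $0\le r<\beta^n$. The code $u$ denotes the set

$$
S(u)=\{x\in V_n\mid \bar x\bmod p=r\}.
$$

We first show that codes can single out any word.

**Lemma 1.** *For every $x\in V_n$, there is a code $u$ of length $n$ with $S(u)=\{x\}$.*

*Proof.* For $n=0$, take the empty code. For $n\ge1$, let

$$
D=\prod_{y\in V_n\setminus\{x\}}|\bar x-\bar y|,\qquad m=g(ds)^n .
$$

There are at most $d^n$ factors, each between $1$ and $g^{s^n}$, so $1\le D\le g^{(ds)^n}<4^m$. Since $0<t(1-t)\le 1/4$ for $0<t<1$, we get

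$$
0<D\int_0^1t^m(1-t)^m\,dt<1 .
$$

Expanding the integrand shows that the integral is an integer combination of $1,\frac12,\dots,\frac1{2m+1}$. Hence some positive integer $p\le 2m+1\le\beta^n$ does not divide $D$. It then divides none of the factors of $D$, and the code of $(p,\ \bar x\bmod p)$ denotes $\{x\}$. ∎

Next, any rational relation can be checked directly on codes.

**Lemma 2.** *For every rational relation $T$ on $\Gamma^*$, the language*

$$
L_T=\{u\#v\mid (x,y)\in T\text{ for some }x\in S(u),\ y\in S(v)\}
$$

*is context-sensitive.*

*Proof.* Let $u$ and $v$ have lengths $n$ and $n'$, and represent $(p,r)$ and $(p',r')$. The machine guesses $x$ and $y$ letter by letter without storing them. It keeps one state of each of $\mathcal A_n$, $T$ and $\mathcal A_{n'}$, starting from initial states, and two counters $c,c'$, starting from $0$.

At each step, it chooses a transition $z/z'$ of $T$, a $z$-transition of $\mathcal A_n$ and a $z'$-transition of $\mathcal A_{n'}$. By (2), each of the last two is carried out in one sweep over the stored tuple. If $z\ne\varepsilon$, it replaces $c$ by $(gc+z)\bmod p$. If $z'\neq\varepsilon$, it replaces $c'$ by $(gc'+z')\bmod p'$. It accepts when the three states are final and $(c,c')=(r,r')$.

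An accepting computation spells a pair $(x,y)\in T$ with $x\in S(u)$ and $y\in S(v)$. Conversely, given such a pair, the three accepting runs can be aligned by idle loops into an accepting computation. The tuples and counters occupy $O(n+n'+1)$ cells. ∎

**Theorem 2.** *Every rational graph of bounded out-degree is linearly bounded.*

*Proof.* Order codes by length, then lexicographically. For $x\in\bigcup_nV_n$, let the *name* $\nu(x)$ be the least code $u$ with $S(u)=\{x\}$. It exists by Lemma 1, and it determines $x$. By (1) every vertex has a name, so $G$ is isomorphic to

$$
H=\{(\nu(x),a,\nu(y))\mid (x,a,y)\in G\}.
$$

We check the two hypotheses of Proposition 1.

Let $x\xrightarrow{a}y$ and $n=|\nu(x)|$. Then $x\in V_n$, so $y\in V_{n+1}$ by (1), and $|\nu(y)|\le n+1$ by Lemma 1.

To recognize edges, apply Lemma 2 to equality and inequality, and write $u\approx v$ when $u\#v\in L_{=}\setminus L_{\ne}$. This says that $S(u)$ and $S(v)$ intersect, and that no element of one differs from an element of the other. Equivalently, they are the same singleton. Thus $u$ is a name if and only if $u\approx u$ and no smaller code $w$ satisfies $w\approx u$. By Theorem 1, this can be tested in linear space, going through the codes $w$ one at a time. Finally, $u\xrightarrow{a}v$ is an edge of $H$ if and only if $u$ and $v$ are names and $u\#v\in L_{T_a}$. The language of such words $u\#v$ is therefore context-sensitive. ∎

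*Example 1.* Consider the graph from [1] with edges $1^i\xrightarrow{a}1^{2i}$ for $i\ge1$ and $1^i\xrightarrow{b}1^{i-3}$ for $i\ge4$. Here $g=2$ and $V_4=\{1,1^4,1^5,1^6,1^8\}$. These words have values $1,15,31,63,255$, whose remainders modulo $9$ are $1,6,4,0,3$. The code of length $4$ for $(9,3)$ therefore denotes $\{1^8\}$. In general, $1^{2^j}$ has a name of length at most $j+1$.

*Remark 1.* The same proof gives an exact criterion for a rational graph $G$ whose vertices are all reachable from one vertex $x_0$, with no assumption on the degree. Such a graph is linearly bounded if and only if, for some $d\ge1$ and all $n$, the paths of length $n$ from $x_0$ end in at most $d^n$ distinct vertices. The condition is necessary because each edge of a transition graph adds at most one cell. For sufficiency, prefix a fixed letter to all vertices, so that $\varepsilon\notin V_G$, and take $R=\{(\varepsilon,x_0)\}\cup\bigcup_aT_a$. Then (1) holds, and the rest of the argument is unchanged.

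### 4.2 Strictness

The converse of Theorem 2 already fails for a single infinite path.

**Theorem 3.** *Some linearly bounded graph with in-degree and out-degree at most $1$ is isomorphic to no rational graph.*

*Proof.* A rational graph has a path labeled $a_1\cdots a_\ell$, with $\ell\geq1$, if and only if $T_{a_\ell}(\cdots T_{a_1}(\Gamma^*)\cdots)$ is nonempty. The product construction effectively gives a finite automaton for this set. Hence the set of path labels of a rational graph is decidable. Moreover, isomorphic graphs have the same path labels.

Let $K$ be a recursively enumerable, undecidable set of positive integers. Take a deterministic Turing machine which starts on blank tapes, runs forever, and enumerates $K$ in unary. Each time it has produced a number $n$, let it scan that number in $n$ consecutive steps and then resume the enumeration. Number the steps from $0$, and put $\omega_i=a$ if step $i$ belongs to such a scan and $\omega_i=b$ otherwise. Consider the ray

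$$
P=\{\,1^i\xrightarrow{\omega_i}1^{i+1}\mid i\ge0\,\}.
$$

The letter $\omega_i$ is found by simulating $i+1$ steps, which takes space $O(i+1)$. So $P$ is linearly bounded by Proposition 1. For $n\ge1$, it has a path labeled $ba^nb$ exactly when $n\in K$. Its set of path labels is therefore undecidable. ∎

The last step would also follow from the decidability of the first-order theory of rational trees, due to Carayol and Morvan [3], but the emptiness test above is enough.

## 5 Conclusion

Theorems 2 and 3 give the theorem of Carayol and Meyer in full: up to isomorphism, the rational graphs of bounded degree form a strict subclass of the linearly bounded graphs of bounded degree. The same holds when only the out-degree is bounded. The proof shows that the inclusion requires no structure theory of finite-valued transducers. It rests on the counting bound $|V_n|\le d^n$, and for graphs generated from a root such a bound is also necessary.

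## References

1. Carayol, A., Meyer, A.: Linearly bounded infinite graphs. Acta Informatica **43**, 265–292 (2006). arXiv:0705.3487
2. Carayol, A., Meyer, A.: Context-sensitive languages, rational graphs and determinism. Logical Methods in Computer Science **2**(2:6) (2006)
3. Carayol, A., Morvan, C.: On rational trees. In: CSL 2006, LNCS 4207, pp. 225–239. Springer (2006)
4. Fredman, M.L., Komlós, J., Szemerédi, E.: Storing a sparse table with O(1) worst case access time. Journal of the ACM **31**(3), 538–544 (1984)
5. Immerman, N.: Nondeterministic space is closed under complementation. SIAM Journal on Computing **17**(5), 935–938 (1988)
6. Karp, R.M., Rabin, M.O.: Efficient randomized pattern-matching algorithms. IBM Journal of Research and Development **31**(2), 249–260 (1987)
7. Kuroda, S.: Classes of languages and linear-bounded automata. Information and Control **7**(2), 207–223 (1964)
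8. Morvan, C.: On rational graphs. In: FoSSaCS 2000, LNCS 1784, pp. 252–266. Springer (2000)
9. Morvan, C., Stirling, C.: Rational graphs trace context-sensitive languages. In: MFCS 2001, LNCS 2136, pp. 548–559. Springer (2001)
10. Nair, M.: On Chebyshev-type inequalities for primes. American Mathematical Monthly **89**(2), 126–129 (1982)
11. Pavan, A., Tewari, R., Vinodchandran, N.V.: On the power of unambiguity in logspace. arXiv:1001.2034 (2010)
12. Sakarovitch, J., de Souza, R.: On the decomposition of k-valued rational relations. In: STACS 2008. arXiv:0802.2823
13. Szelepcsényi, R.: The method of forced enumeration for nondeterministic automata. Acta Informatica **26**, 279–284 (1988)
14. Weber, A.: Decomposing a k-valued transducer into k unambiguous ones. Informatique Théorique et Applications **30**(5), 379–413 (1996)
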